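\documentclass[12pt,reqno]{amsart}
\usepackage{amsmath,amsfonts,amsthm,amssymb}
\usepackage{bbm}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{remark}
\newtheorem{remarks}[theorem]{Remarks}

\newcommand{\1}{\mathbbm{1}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\h}{\mathfrak{h}}
\newcommand{\HS}{\mathfrak{S}^2}
\renewcommand{\epsilon}{\varepsilon}
\renewcommand{\phi}{\varphi}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\im}{Im}

\begin{document}

\title{A pointwise Lieb--Thirring inequality for fermionic systems}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We show that every state of finitely many fermions on the line, with finite kinetic energy and entanglement, satisfies $\tau\geq\frac{\pi^2}{3}\rho^3+\rho S''$ almost everywhere. Here $\tau$ is the kinetic energy density, $\rho$ is the particle density and $S(x)$ is the von Neumann entanglement entropy of $(-\infty,x)$. The Thomas--Fermi constant $\frac{\pi^2}3$ is optimal, and no other multiple of $\rho S''$ allows it. This is a quantum null energy condition for nonrelativistic particles. In higher dimensions we obtain a Lieb--Thirring inequality with the Thomas--Fermi constant and a remainder given by the modular Hamiltonians of half-spaces.
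\end{abstract}

\maketitle

\section{Introduction and main result}

The inequality of Lieb and Thirring \cite{LiTh} says that
\begin{equation}\label{eq:lt}
\sum_{n=1}^N\int_{\R^{dN}}|\nabla_n\psi|^2\,dX\geq K_d\int_{\R^d}\rho^{1+\frac2d}\,dx
\end{equation}
for every antisymmetric, $L^2$-normalized $\psi\in H^1(\R^{dN})$ with one-particle density $\rho$. The best constant $K_d>0$ that works for all $N$ is at most the Thomas--Fermi constant
$$
c_d^{\rm TF}:=\frac{4\pi}{1+\frac2d}\,\Gamma(1+\tfrac d2)^{\frac2d}\,,\qquad c_1^{\rm TF}=\frac{\pi^2}{3}\,.
$$

Large fermionic systems are governed by $c_d^{\rm TF}$. For instance, Frank, Hoffmann-Ostenhof, Laptev and Solovej \cite{FrHOLaSo} proved that it determines the asymptotics of the fermionic many-particle Hardy constant for $d\geq3$. The borderline case $d=2$, which they left open, was settled by Schulz \cite{Sc} and Visconti \cite{Vi}. To reach $c_d^{\rm TF}$ in such arguments one smears the density or averages it over boxes that contain many particles.

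This raises the question in what sense the Thomas--Fermi energy is an \emph{exact} lower bound. Lieb and Thirring conjectured that $K_d=c_d^{\rm TF}$ for $d\geq 3$, and this is now known in sufficiently high dimensions \cite{Lift}. Equality fails for $d=1,2$. On the line, Read and Schulz \cite{ReSc} recently proved that $K_1=\frac34c_1^{\rm TF}$. In any dimension one can come arbitrarily close to $c_d^{\rm TF}$ by subtracting a large multiple of $\int|\nabla\sqrt\rho|^2$; see \cite{Na,SeSo}.

We will show that on the line the Thomas--Fermi bound holds exactly, and indeed pointwise, once a single correction term is included. The correction depends on the \emph{entanglement} of the state.

Let $\psi\in H^1(\R^N)$ be antisymmetric and normalized. Its particle density, kinetic energy density and current are
$$
\rho(x):=N\|\psi(x,\cdot)\|^2,\quad
\tau(x):=N\|\partial_x\psi(x,\cdot)\|^2,\quad
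j(x):=N\im\langle\psi(x,\cdot),\partial_x\psi(x,\cdot)\rangle\,,
$$
with norms and inner product in $L^2(\R^{N-1})$. For each $x\in\R$ the fermionic Fock space over $L^2(\R)$ is the tensor product of the Fock spaces over $L^2(-\infty,x)$ and $L^2(x,\infty)$. Let $\varrho_x^-$ and $\varrho_x^+$ be the reduced density matrices of $\psi$ on the two factors, and let
$$
S(x):=-\Tr\varrho_x^-\ln\varrho_x^-=-\Tr\varrho_x^+\ln\varrho_x^+\in[0,\infty]\,.
$$
This is the full many-body entanglement entropy. In general it is not determined by the one-particle density matrix.

\begin{theorem}\label{main}
Let $N\geq1$, let $\psi\in H^1(\R^N)$ be antisymmetric and normalized, and assume that $S$ is finite at some point. Then $S$ is finite and locally absolutely continuous, and its second distributional derivative is a Radon measure with nonpositive singular part. If $S''$ denotes the density of the absolutely continuous part, then almost everywhere on $\{\rho>0\}$
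\begin{equation}\label{eq:main}
\tau\ \geq\ \frac{\pi^2}{3}\,\rho^3+\rho\,S''+\rho\left(S'-\frac{\rho'}{2\rho}\right)^2+\frac{j^2}{\rho}\,.
\end{equation}
Conversely, if $c,\theta\in\R$ are such that $\tau\geq c\rho^3+\theta\rho S''$ almost everywhere for all such $N$ and $\psi$, then
\begin{equation}\label{eq:sharp}
c\leq\frac{\pi^2}{3}\left(1-(1-\theta)^2\right).
\end{equation}
\end{theorem}

\begin{remarks}
(a) No Hamiltonian appears in the theorem, and $\psi$ may be arbitrarily correlated. The assumption on $S$ holds, for instance, if $\psi$ has compact support.\\
(b) By \eqref{eq:sharp}, the constant $\frac{\pi^2}3$ is the largest possible one and it forces $\theta=1$. For $\theta=0$ there is no pointwise bound with $c>0$.\\
(c) In terms of the derivative $\partial_n:=\rho^{-1}\partial_x$ with respect to the number of particles to the left of $x$, inequality \eqref{eq:main} reads
\begin{equation}\label{eq:main2}
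\tau\ \geq\ \frac{\pi^2}{3}\rho^3+\big((\sqrt\rho)'\big)^2+\frac{j^2}\rho+\rho^3\left(\partial_n^2S+(\partial_nS)^2\right).
\end{equation}
Thus the Thomas--Fermi term and the gradient term of the Hoffmann-Ostenhof inequality \cite{HO2} both occur with their full constants. By a construction of March and Young \cite{MaYo}, the integral of their sum is an \emph{upper} bound on the least kinetic energy at density $\rho$.\\
(d) The Fermi velocity at density $\rho$ is $v_F=2\pi\rho$. Hence the energy density in excess of that of the Fermi sea is at least $\frac{v_F}{2\pi}S''$. This has the form of the \emph{quantum null energy condition} of relativistic quantum field theory, with $v_F$ in place of the speed of light. That condition was conjectured in \cite{BoFiLeWa}; see \cite{Wa} for the version for the energy density and \cite{CeFa} for a rigorous proof in the relativistic setting. We are not aware of an earlier result of this type for Schr\"odinger particles.\\
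(e) Appendix \ref{sec:cons} contains two consequences. The entropy varies at most logarithmically on an interval where $\tau$ does not exceed the first three terms in \eqref{eq:main2}. Moreover, the sum of the negative eigenvalues of $-\partial a\partial-V$ obeys the semiclassical bound with constant one whenever $\sqrt{aV}$ is convex.\\
(f) In Appendix \ref{sec:higher} we prove \eqref{eq:lt} in every dimension with the constant $c_d^{\rm TF}$ and a remainder of the same nature. We cannot remove this remainder, so we do \emph{not} prove the Lieb--Thirring conjecture for $d=3$.
\end{remarks}

We now describe the proof and the origin of its ingredients. The closest earlier work is \cite{ReSc}, which builds on an argument of Benguria and Loss \cite{BeLo}. For an orthonormal system $u=(u_1,\ldots,u_N)^T$, Read and Schulz use the cumulative mass matrix $\int_{-\infty}^xuu^*$ to bound $\tau-\frac{\pi^2}4\rho^3$ from below by a total derivative. From them we take the idea of differentiating a function of such an operator and completing a square.

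For a correlated state we replace the cumulative mass matrix by the operator $\varrho_x^+/(\varrho_x^-+\varrho_x^+)$ on Fock space, which is a function of the modular operator of the half-line. We have no formula for its derivative. Nor can we use the geometric action of the modular group of the vacuum, on which the relativistic proofs rest. Instead we start from a variational formula for the resolvent that goes back to Pusz and Woronowicz \cite{PuWo} and Kosaki \cite{Ko}. It is well known that this formula yields monotonicity in the region. The new point is that the canonical anticommutation relations force a definite rate of increase. The result is a Riccati inequality, Proposition \ref{riccati}, and this is the only place where the exclusion principle enters. When we integrate it over the spectral parameter, the entropy and the constant $\frac{\pi^2}3$ appear together.

\section{Lower bound}

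This section is devoted to the proof of \eqref{eq:main}. Until Subsection \ref{sec:entropy} the dimension $d\geq1$ is arbitrary, since this costs nothing and is needed in Appendix \ref{sec:higher}. Inner products are linear in the second argument, and $\|\cdot\|_2$ is the norm in the Hilbert--Schmidt class $\HS$.

\subsection{The modular Hamiltonian of a half-space}

We write points of $\R^d$ as $(x,y)\in\R\times\R^{d-1}$ and put $\h:=L^2(\R^{d-1})$, with $\h:=\C$ if $d=1$. Let $\F$ be the fermionic Fock space over $L^2(\R^d)$, with annihilation operators $a(g)$ and number operator $\mathcal N$. We fix an antisymmetric, normalized $\psi\in H^1(\R^{dN})$ and define $\xi(x):\h\to\F$ by
$$
\xi(x)v:=\sqrt N\int_{\R^{d-1}}v(y)\,\psi((x,y),\cdot)\,dy\,.
$$
Then $\xi\in H^1(\R;\HS)$, so $\xi$ is bounded and H\"older continuous of order $\frac12$. We set
$$
\gamma(x):=\xi(x)^*\xi(x)\,,\qquad\tau(x):=\|\xi'(x)\|_2^2\,,\qquad T:=\int_\R\tau\,dx\,.
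$$
Note that $\int\Tr\gamma\,dx=N$. For $d=1$ we regard $\xi(x)$ as a vector in $\F$. Then $\gamma=\rho$, $\langle\xi,\xi'\rangle=\frac12\rho'+ij$, and $\tau$ is as in the introduction.

Let $\F_x^-$ and $\F_x^+$ be the Fock spaces over the half-spaces to the left and to the right of $x$. We identify $\F_x^-\otimes\F_x^+$ with $\F$ through the exterior product. If $g$ is supported to the left of $x$, then $a(g)$ becomes $a(g)\otimes1$. If $g$ is supported to the right of $x$, it becomes $(-1)^{\mathcal N}\otimes a(g)$. The algebra
$$
\mathcal A_x:=\mathcal B(\F_x^-)\otimes1
$$
is the von Neumann algebra generated by the operators of the first kind, so it increases with $x$. Its odd elements, that is, those which anticommute with $(-1)^{\mathcal N}$, anticommute with the operators of the second kind and with their adjoints.

We regard the reduced density matrices $\varrho_x^\pm$ of $\psi$ on $\F_x^\pm$ as commuting operators on $\F$ and put
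$$
M_x:=\frac{\varrho_x^+}{\varrho_x^-+\varrho_x^+}\,,
$$
with the convention $0/0:=0$. Thus $0\leq M_x\leq1$. For $m\in[0,1]$ and $t>0$ let
$$
\ell(m):=\ln\frac m{1-m}\in[-\infty,\infty]\,,\qquad b_t(m):=\frac1{m+t(1-m)}\,,\qquad r_t(m):=m\,b_t(m)\,.
$$
These functions satisfy
\begin{equation}\label{eq:rb}
1+(t-1)\,r_t=t\,b_t\,.
\end{equation}
The modular Hamiltonian is $K_x:=\ell(M_x)=\ln\varrho_x^+-\ln\varrho_x^-$. It is a self-adjoint operator in the range of $\1(0<M_x<1)$.

The following lemma is a version of the formula in \cite{PuWo,Ko}. We give the proof because we need information about a maximizing sequence.

\begin{lemma}\label{variational}
For all $x\in\R$, $t>0$ and $\eta\in\F$,
$$
\langle\eta,r_t(M_x)\eta\rangle=\sup_{A\in\mathcal A_x}J(A)\,,\qquad
J(A):=2\re\langle\eta,A\psi\rangle-\|A\psi\|^2-t\|A^*\psi\|^2\,.
$$
If $\eta$ has $N-1$ particles, there is a maximizing sequence of odd operators $A_n$ such that $A_n\psi\to r_t(M_x)\eta$.
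\end{lemma}

\begin{proof}
Let $\psi=\sum_{\beta\in I}\sqrt{p_\beta}\,e_\beta\otimes f_\beta$ with $p_\beta>0$ be a Schmidt decomposition. Since $\psi$ has $N$ particles, we may assume that $e_\beta$ has a definite number $n_\beta$ of particles and that $f_\beta$ has $N-n_\beta$. We extend the $e_\beta$ to an orthonormal basis $(e_\alpha)_{\alpha\in I'}$ of $\F_x^-$ with definite particle numbers $n_\alpha$, and put $p_\alpha:=0$ for $\alpha\notin I$.

Write $A_{\alpha\beta}:=\langle e_\alpha,Ae_\beta\rangle$ and $\eta_{\alpha\beta}:=\langle e_\alpha\otimes f_\beta,\eta\rangle$. Then
$$
J(A)=\sum_{\alpha\in I',\,\beta\in I}2\sqrt{p_\beta}\,\re\overline{\eta_{\alpha\beta}}A_{\alpha\beta}-\sum_{\alpha,\beta\in I'}(p_\beta+tp_\alpha)|A_{\alpha\beta}|^2
\leq\sum_{\alpha\in I',\,\beta\in I}\frac{p_\beta\,|\eta_{\alpha\beta}|^2}{p_\beta+tp_\alpha}\,.
$$
The right side equals $\langle\eta,r_t(M_x)\eta\rangle$. Let $A_n$ have the entries $\sqrt{p_\beta}\,\eta_{\alpha\beta}/(p_\beta+tp_\alpha)$ on a finite subset of $I'\times I$ and zero entries elsewhere. As these subsets exhaust $I'\times I$, we find that $J(A_n)$ tends to the right side and that $A_n\psi\to r_t(M_x)\eta$. If $\eta$ has $N-1$ particles, then $\eta_{\alpha\beta}=0$ unless $n_\alpha=n_\beta-1$, so $A_n$ is odd.
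\end{proof}

Since $r_1(m)=m$, the lemma shows that $x\mapsto M_x$ is nondecreasing. Therefore $\|(M_{x'}-M_x)\eta\|^2\leq|\langle\eta,(M_{x'}-M_x)\eta\rangle|$. Applying this to a countable dense set of vectors $\eta$, we see that $M_x$ is strongly continuous outside a countable set. The same then holds for continuous functions of $M_x$, and bounded Borel functions of $M_x$ are measurable in $x$. We will often drop $x$ from the notation.

\subsection{A Riccati inequality}

For $t>0$ we consider the nonnegative operator
$$
B_t(x):=\xi(x)^*\,b_t(M_x)\,\xi(x)
$$
on $\h$. The next proposition is the main step of the proof.

\begin{proposition}\label{riccati}
Let $t>0$, $c\in\R$ and $v\in\h$. Then, in the sense of distributions on $\R$,
\begin{equation}\label{eq:riccati}
\frac d{dx}\big\langle\xi v,(r_t(M)-c)\,\xi v\big\rangle\ \geq\ 2\re\big\langle\xi'v,(r_t(M)-c)\,\xi v\big\rangle+t\,\|B_tv\|^2\,.
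\end{equation}
\end{proposition}

\begin{proof}
The terms containing $c$ cancel, so let $c=0$. We abbreviate $R_x:=r_t(M_x)$. Fix $x\in\R$ and $0<\delta\leq1$, and put
$$
\eta:=\xi(x)v\,,\qquad w:=B_t(x)v\,,\qquad g:=\1_{(x,x+\delta)}\otimes\overline w\,,
$$
$$
\zeta:=a(g)\psi=\int_x^{x+\delta}\xi(z)w\,dz\,.
$$
Let $A_n\in\mathcal A_x$ be the odd maximizing sequence from Lemma \ref{variational}. We use $A_n+a(g)\in\mathcal A_{x+\delta}$ as a trial operator at the point $x+\delta$. The anticommutation relations give
$$
\langle A_n^*\psi,a(g)^*\psi\rangle=-\langle\zeta,A_n\psi\rangle
\qquad\text{and}\qquad
\|a(g)^*\psi\|^2=\delta\|w\|^2-\|\zeta\|^2\,.
$$
Consequently,
$$
J(A_n+a(g))=J(A_n)+2\re\langle\zeta,\eta+(t-1)A_n\psi\rangle-t\delta\|w\|^2+(t-1)\|\zeta\|^2\,.
$$
Letting $n\to\infty$ and using \eqref{eq:rb}, we obtain
$$
\langle\eta,(R_{x+\delta}-R_x)\eta\rangle\geq2t\re\langle\zeta,b_t(M_x)\eta\rangle-t\delta\|w\|^2+(t-1)\|\zeta\|^2\,.
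$$
Now $\|\zeta-\delta\xi(x)w\|\leq C\delta^{3/2}$ and $\|\zeta\|\leq C\delta$, where $C$ denotes constants independent of $x$ and $\delta$. Moreover, $\langle\xi(x)w,b_t(M_x)\eta\rangle=\|w\|^2$. Thus
$$
\langle\eta,(R_{x+\delta}-R_x)\eta\rangle\geq t\delta\,\|B_t(x)v\|^2-C\delta^{3/2}\,.
$$
For the function $\phi(x):=\langle\xi(x)v,R_x\xi(x)v\rangle$ this means that
\begin{align*}
\frac{\phi(x+\delta)-\phi(x)}\delta
&\geq\re\Big\langle\frac{\xi(x+\delta)-\xi(x)}\delta\,v,\ R_{x+\delta}\big(\xi(x+\delta)+\xi(x)\big)v\Big\rangle\\
&\quad+t\,\|B_t(x)v\|^2-C\delta^{1/2}\,.
\end{align*}
As $\delta\to0$, the first vector in the inner product tends to $\xi'v$ in $L^2(\R;\F)$. The second one is uniformly bounded and tends to $2R_x\xi(x)v$ for almost every $x$. Integrating against a nonnegative test function, we arrive at \eqref{eq:riccati}.
\end{proof}

\subsection{Moments of the modular Hamiltonian}

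The operator $K$ is unbounded in general. The Riccati inequality itself provides the integrability that we need.

\begin{lemma}\label{moments}
For almost every $x$ the range of $\xi(x)$ lies in the domain of $K_x$. The functions $\xi^*|K|\xi$, $\xi^*K^2\xi$ and
$$
\Sigma:=-\xi^*K\xi\,,
$$
defined through their quadratic forms, belong to $L^2(\R;\HS)$. The norm of $\Sigma$ in this space is at most $8(NT)^{1/4}$.
\end{lemma}

\begin{proof}
All terms in \eqref{eq:riccati}, including the one being differentiated, are integrable on $\R$. We integrate with $c=\frac12$, use $|r_t-\frac12|\leq\frac12$ and sum over an orthonormal basis of $\h$. This gives
\begin{equation}\label{eq:btbound}
t\int_\R\|B_t\|_2^2\,dx\leq\int_\R\|\xi'\|_2\,\|\xi\|_2\,dx\leq\sqrt{NT}\,.
\end{equation}
If $\ell(m)\leq\ln t$, then $b_t(m)\geq\frac1{2t}$, and if $\ell(m)\geq\ln t$, then $b_t(m)\geq\frac12$. Hence, for $u>0$, the nonnegative operators $E_u^\pm:=\xi^*\1(\pm\ell(M)\geq u)\xi$ satisfy
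$$
E_u^-\leq2e^{-u}B_{e^{-u}}\qquad\text{and}\qquad E_u^+\leq2B_{e^u}\,.
$$
The Hilbert--Schmidt norm is monotone on nonnegative operators, so \eqref{eq:btbound} yields
$$
\|E_u^\pm\|_{L^2(\R;\HS)}\leq2\,e^{-u/2}\,(NT)^{1/4}\,.
$$
Letting $u\to\infty$, we see that $\1(M\in\{0,1\})\,\xi=0$ almost everywhere. All assertions now follow from the formulas
$$
\xi^*|K|^p\xi=\int_0^\infty pu^{p-1}(E_u^++E_u^-)\,du\quad(p=1,2)\,,\qquad\Sigma=\int_0^\infty(E_u^--E_u^+)\,du\,.\qedhere
$$
\end{proof}

\subsection{Integration over the spectral parameter}

Let
$$
\beta_t:=\int_0^1b_t(m)\,dm=\frac{\ln t}{t-1}\,.
$$
We will use that, for $0<m<1$,
\begin{align}
\int_0^\infty\Big(r_t(m)-\frac1{1+t}\Big)\frac{dt}t&=\ell(m)\,,\label{eq:int1}\\
2\int_0^\infty\beta_t\,b_t(m)\,dt&=\pi^2+\ell(m)^2\,,\label{eq:int2}\\
\int_0^\infty\beta_t^2\,dt&=\frac{2\pi^2}3\,.\label{eq:int3}
\end{align}
To see this, put $z:=m/(1-m)$. The integrand in \eqref{eq:int1} is $(1+t)^{-1}-(z+t)^{-1}$, which has constant sign and integral $\ln z$. The integral in \eqref{eq:int2} is
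$$
\int_0^\infty\Big(\frac1{t-1}-\frac1{t+z}\Big)\ln t\,dt\,.
$$
It equals $\frac{\pi^2}2$ at $z=1$, and its $z$-derivative is $z^{-1}\ln z$. Finally, \eqref{eq:int3} follows by integrating \eqref{eq:int2} over $m$, because $\int_0^1\ell^2\,dm=\frac{\pi^2}3$.

\begin{proposition}\label{local}
Let $k\geq0$ be a trace class operator on $\h$, independent of $x$. Then, in the sense of distributions on $\R$,
\begin{equation}\label{eq:local}
\frac d{dx}\Tr k\Sigma\ \leq\ \tau-\pi^2\Tr k^2\gamma+\frac{2\pi^2}3\Tr k^3-\|\xi'+K\xi k\|_2^2\,.
\end{equation}
\end{proposition}

\begin{proof}
By Lemma \ref{moments}, the function $\|K\xi k\|_2^2=\Tr k^2\xi^*K^2\xi$ is locally integrable. Hence so is the right side of \eqref{eq:local}.

Let $\ell_\epsilon(m)$ be the integral in \eqref{eq:int1} restricted to $\epsilon<t<1/\epsilon$. This is a bounded function, $|\ell_\epsilon|\leq|\ell|$, and $\ell_\epsilon\to\ell$ on $(0,1)$ as $\epsilon\to0$. We apply \eqref{eq:riccati} with $c=(1+t)^{-1}$ to the eigenvectors of $k$, multiply by the eigenvalues and sum. Then we integrate with respect to $dt/t$. For $0\leq\chi\in C_c^\infty(\R)$ the result is
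$$
-\int_\R\chi'\,\Tr k\,\xi^*\ell_\epsilon(M)\xi\,dx
\geq\int_\R\chi\left(2\re\Tr(\xi')^*\ell_\epsilon(M)\xi k+\int_\epsilon^{1/\epsilon}\Tr kB_t^2\,dt\right)dx\,.
$$
We let $\epsilon\to0$. In the last term we use monotone convergence, and in the other two dominated convergence and Lemma \ref{moments}. This gives
\begin{equation}\label{eq:localproof}
-\frac d{dx}\Tr k\Sigma\ \geq\ 2\re\Tr(\xi')^*K\xi k+\int_0^\infty\Tr kB_t^2\,dt\,.
\end{equation}

We complete a square in each term on the right side. For the first one,
$$
2\re\Tr(\xi')^*K\xi k=\|\xi'+K\xi k\|_2^2-\tau-\Tr k^2\xi^*K^2\xi\,.
$$
For the second one, $\Tr k(B_t-\beta_tk)^2\geq0$ implies that
$$
\Tr kB_t^2\geq2\beta_t\Tr k^2B_t-\beta_t^2\Tr k^3\,.
$$
By \eqref{eq:int2}, \eqref{eq:int3} and Tonelli's theorem, therefore,
$$
\int_0^\infty\Tr kB_t^2\,dt\geq\pi^2\Tr k^2\gamma+\Tr k^2\xi^*K^2\xi-\frac{2\pi^2}3\Tr k^3\,.
$$
When both relations are inserted into \eqref{eq:localproof}, the terms containing $K^2$ cancel and \eqref{eq:local} remains.
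\end{proof}

\subsection{The derivative of the entropy}\label{sec:entropy}

From now on $d=1$, so that $\Sigma=-\langle\xi,K\xi\rangle$ is a real function in $L^2(\R)$.

\begin{lemma}\label{entropy}
For all $x_0<x_1$ we have $S(x_1)=S(x_0)+\int_{x_0}^{x_1}\Sigma\,dx$, as an identity in $[0,\infty]$.
\end{lemma}

\begin{proof}
We first show that, for $F\in C^1[0,1]$ with $F(0)=0$,
\begin{equation}\label{eq:tracederiv}
\Tr F(\varrho_{x_1}^-)-\Tr F(\varrho_{x_0}^-)=\int_{x_0}^{x_1}\big\langle\xi(x),\big(F'(\varrho_x^+)-F'(\varrho_x^-)\big)\xi(x)\big\rangle\,dx\,.
\end{equation}
Here the traces are taken in $\F^-_{x_1}$ and $\F^-_{x_0}$. Both sides are continuous with respect to $\|F'\|_\infty$, so we may assume that $F$ is a polynomial.

Let $\mathcal C$ be the set of finite increasing sequences of real numbers. We equip it with Lebesgue measure on the sequences of each length, and give mass one to the empty sequence. Then $\F$ is identified with $L^2(\mathcal C)$, and $\psi$ with the restriction $\Psi$ of $\sqrt{N!}\,\psi$ to increasing sequences. The factorization of $\F$ at $x$ amounts to cutting a sequence at $x$. We write $Y<x$ if all entries of $Y\in\mathcal C$ are less than $x$, and similarly $Z>x$. Let $P_x$ and $Q_x$ be the operators of multiplication by $\1(Y<x)$ and $\1(Z>x)$.

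For $x\leq x'$ consider the Hilbert--Schmidt operators on $L^2(\mathcal C)$ with kernels
\begin{align*}
D_{x,x'}(Y,Z)&:=\1(Y<x)\,\Psi(Y,Z)\,\1(Z>x')\,,\\
C_x(Y,Z)&:=\1(Y<x)\,\Psi(Y,x,Z)\,\1(Z>x)\,.
\end{align*}
Then $\varrho_x^-=D_{x,x}D_{x,x}^*$, while $\varrho_x^+$ is the transpose of $D_{x,x}^*D_{x,x}$. The vector $\xi(x)\in\F_x^-\otimes\F_x^+$ is the function $(-1)^{|Y|}C_x(Y,Z)$, where $|Y|$ is the length of $Y$. By the continuity of $\xi$ and dominated convergence, $D_{x,x'}$ and $C_x$ depend continuously on their parameters in $\HS$. Separating the first entry of $Z$, respectively the last entry of $Y$, in the integrals that define the products, we find
$$
\partial_{x'}\big(D_{x,x'}D_{x,x'}^*\big)=-P_xC_{x'}C_{x'}^*P_x\,,\qquad
\partial_x\big(D_{x,x'}^*D_{x,x'}\big)=Q_{x'}C_x^*C_xQ_{x'}
$$
in trace norm. Hence the function
$$
\Phi(x,x'):=\Tr F(D_{x,x'}D_{x,x'}^*)=\Tr F(D_{x,x'}^*D_{x,x'})
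$$
has partial derivatives that are continuous on $\{x\leq x'\}$, and
$$
\frac d{dx}\Phi(x,x)=\Tr F'(D_{x,x}^*D_{x,x})\,C_x^*C_x-\Tr F'(D_{x,x}D_{x,x}^*)\,C_xC_x^*\,.
$$
Since $(-1)^{|Y|}$ commutes with $\varrho_x^-$, this is the integrand in \eqref{eq:tracederiv}.

We now apply \eqref{eq:tracederiv} to $F_\epsilon(p):=-\int_0^p\ln(q+\epsilon)\,dq$. As $\epsilon\downarrow0$, this function increases to $p-p\ln p$, so $\Tr F_\epsilon(\varrho_x^-)$ increases to $1+S(x)$. On the right side we use
$$
\Big|\ln\frac{p+\epsilon}{q+\epsilon}\Big|\leq\Big|\ln\frac pq\Big|\qquad\text{for }p,q>0\,.
$$
By Lemma \ref{moments} and dominated convergence, the right side tends to $\int_{x_0}^{x_1}\Sigma\,dx$.
\end{proof}

\subsection{Proof of the lower bound in Theorem \ref{main}}

By Lemma \ref{entropy}, $S$ is finite and locally absolutely continuous with $S'=\Sigma$. According to Proposition \ref{local} with $k=1$, the distributional derivative of $S'$ is bounded from above by a locally integrable function. It is therefore a Radon measure with nonpositive singular part. Taking absolutely continuous parts in \eqref{eq:local}, we find that for almost every $x$
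\begin{equation}\label{eq:allk}
\tau\geq\pi^2k^2\rho-\frac{2\pi^2}3k^3+kS''+\|\xi'+kK\xi\|^2\qquad\text{for all }k\geq0\,.
\end{equation}
Indeed, one null set serves for all rational $k$, and the right side is continuous in $k$.

At such a point with $\rho(x)>0$ we choose $k=\rho(x)$. By the Schwarz inequality,
$$
\|\xi'+\rho K\xi\|^2\geq\frac{|\langle\xi,\xi'+\rho K\xi\rangle|^2}{\rho}=\frac{(\frac12\rho'-\rho S')^2+j^2}\rho\,.
$$
This proves \eqref{eq:main}.\qed

\section{Upper bound}

It remains to prove the bound \eqref{eq:sharp} on the admissible constants. We use Slater determinants whose behavior at one point is prescribed.

\subsection{The entropy of a Slater determinant}

Let $u=(u_1,\ldots,u_N)^T$ be a real orthonormal system in $C_c^\infty(\R)$, let $\psi$ be its Slater determinant and put $G(x):=\int_{-\infty}^xuu^T$. Then $\rho=|u|^2$, $\tau=|u'|^2$ and, as is well known,
$$
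S=-\Tr\big(G\ln G+(1-G)\ln(1-G)\big)\,.
$$
To verify this, rotate the orbitals so that $G(x)$ is diagonal, with entries $m_1,\ldots,m_N$. Their restrictions to either side of $x$ are then orthogonal. Expanding the determinant shows that the eigenvalues of $\varrho_x^-$ are the products $\prod_{i\in I}m_i\prod_{i\notin I}(1-m_i)$ with $I\subset\{1,\ldots,N\}$.

Suppose that $G(0)$ is diagonal with entries $m_i\in(0,1)$. Then $S$ is smooth near the origin and $S'=-u^T\ell(G)u$. Differentiating once more gives
\begin{equation}\label{eq:slater}
S''(0)=-2\sum_i\ell(m_i)\,u_i(0)\,u_i'(0)-\sum_{i,i'}\ell[m_i,m_{i'}]\,u_i(0)^2\,u_{i'}(0)^2\,,
\end{equation}
where
$$
\ell[m,m']:=\frac{\ell(m)-\ell(m')}{m-m'}=\int_0^\infty b_t(m)\,b_t(m')\,dt\,,
$$
extended by continuity to $m=m'$.

\subsection{Proof of the upper bound in Theorem \ref{main}}

The numbers $m_i\in(0,1)$ and the vectors $u(0)$, $u'(0)$ can be prescribed independently. To see this, take an $\R^N$-valued function in $C_c^\infty(-1,1)$ with the given value and derivative at the origin and with small $L^2$-norm. Its Gram matrices on the two half-lines fall short of $\operatorname{diag}(m_i)$ and $\operatorname{diag}(1-m_i)$ by positive definite matrices. We supply the missing matrices by adding functions supported in $(-2,-1)$ and in $(1,2)$.

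We choose $u_i(0)=N^{-1/2}$ and $u_i'(0)=-\theta\,\ell(m_i)N^{-1/2}$, so that $\rho(0)=1$. By continuity, the assumed inequality holds at the origin. In view of \eqref{eq:slater} it says that
$$
c\leq\tau(0)-\theta S''(0)=\frac\theta{N^2}\sum_{i,i'}\ell[m_i,m_{i'}]-\frac{\theta^2}N\sum_i\ell(m_i)^2\,.
$$
Let the $m_i$ be equally spaced in $[\delta,1-\delta]$. We send $N\to\infty$ and then $\delta\to0$, and conclude from \eqref{eq:int3} that
$$
c\leq\theta\int_0^\infty\beta_t^2\,dt-\theta^2\int_0^1\ell^2\,dm=\frac{\pi^2}3\,(2\theta-\theta^2)\,.
$$
This is \eqref{eq:sharp}, and Theorem \ref{main} is proved.\qed

\appendix

\section{Higher dimensions}\label{sec:higher}

We return to arbitrary $d$. Up to complex conjugation, $\gamma(x)$ is the restriction of the one-particle density matrix to the hyperplane at $x$, and its density is $\rho(x,\cdot)$. Since $\xi\in H^1(\R;\HS)$, we have $\gamma\in H^1(\R;\HS)$. The operator $\Sigma(x)$ from Lemma \ref{moments} takes over the role of $S'(x)$.

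\begin{theorem}\label{higher}
Let $d\geq1$ and let $\psi\in H^1(\R^{dN})$ be antisymmetric and normalized. Then
$$
\sum_{n=1}^N\int_{\R^{dN}}|\nabla_n\psi|^2\,dX\ \geq\ c_d^{\rm TF}\int_{\R^d}\rho^{1+\frac2d}-\int_\R\Tr\gamma'(x)\,\Sigma(x)\,dx\,.
$$
The modulus of the last term is at most $8(NT)^{1/4}\|\gamma'\|_{L^2(\R;\HS)}$.
\end{theorem}

The proof combines Proposition \ref{local} with the lifting argument of Laptev and Weidl \cite{LaWe}. We use their sharp inequality
\begin{equation}\label{eq:lw}
\Tr(-\Delta-V)_-^{3/2}\leq L^{\rm cl}_{3/2,n}\int_{\R^n}V^{\frac{n+3}2}\,dy\,,\qquad
L^{\rm cl}_{\sigma,n}:=\frac{\Gamma(\sigma+1)}{(4\pi)^{\frac n2}\,\Gamma(\sigma+1+\frac n2)}\,,
\end{equation}
which holds for all $n\geq1$ and $0\leq V\in L^{(n+3)/2}(\R^n)$.

\begin{proof}
Let a subscript $\delta$ denote convolution in $x$ with a nonnegative mollifier. At each point $x$ we apply the mollified inequality \eqref{eq:local} with $k=\gamma_\delta(x)$. Dropping the last term, we get
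$$
\Tr\gamma_\delta\,\Sigma_\delta'\leq\tau_\delta-\frac{\pi^2}3\Tr\gamma_\delta^3\,.
$$
We integrate over $\R$, integrate by parts and let $\delta\to0$. Since $\gamma_\delta\to\gamma$ in $H^1(\R;\HS)$ and $\Sigma_\delta\to\Sigma$ in $L^2(\R;\HS)$, the result is
\begin{equation}\label{eq:onedirection}
T\geq\frac{\pi^2}3\int_\R\Tr\gamma^3\,dx-\int_\R\Tr\gamma'\,\Sigma\,dx\,.
\end{equation}
This settles the case $d=1$.

For $d\geq2$ the total kinetic energy is $T+\int\Tr(-\Delta_y)\gamma\,dx$. Young's inequality for traces and \eqref{eq:lw} give, for almost every $x$ and all $0\leq V\in L^{1+d/2}(\R^{d-1})$,
$$
\Tr(-\Delta_y-V)\gamma+\frac{\pi^2}3\Tr\gamma^3\geq-\frac2{3\pi}\Tr(-\Delta_y-V)_-^{3/2}\geq-L_{1,d}^{\rm cl}\int_{\R^{d-1}}V^{1+\frac d2}\,dy\,.
$$
Here we used $\frac2{3\pi}L^{\rm cl}_{3/2,d-1}=L^{\rm cl}_{1,d}$. Optimizing over $V$ yields
$$
\Tr(-\Delta_y)\gamma(x)+\frac{\pi^2}3\Tr\gamma(x)^3\geq c_d^{\rm TF}\int_{\R^{d-1}}\rho(x,y)^{1+\frac2d}\,dy\,.
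$$
Together with \eqref{eq:onedirection} this proves the inequality. The bound on the remainder follows from Lemma \ref{moments}.
\end{proof}

\section{Two consequences}\label{sec:cons}

Inequality \eqref{eq:main} can be read in two directions. First, local information on the kinetic energy controls the entanglement.

\begin{corollary}
Let $\psi$ be as in Theorem \ref{main} and let $\lambda\geq0$. Assume that $\rho>0$ on $[x_-,x_+]$ and that, almost everywhere on this interval,
$$
\tau\leq\Big(\frac{\pi^2}3+\lambda^2\Big)\rho^3+\big((\sqrt\rho)'\big)^2+\frac{j^2}\rho\,.
$$
Put $n_-(x):=\int_{x_-}^x\rho$ and $n_+(x):=\int_x^{x_+}\rho$. Then for $x_-<x_0<x_1<x_+$,
$$
-\lambda\int_{x_0}^{x_1}\rho\,dx-\ln\frac{n_+(x_0)}{n_+(x_1)}\ \leq\ S(x_1)-S(x_0)\ \leq\ \lambda\int_{x_0}^{x_1}\rho\,dx+\ln\frac{n_-(x_1)}{n_-(x_0)}\,.
$$
\end{corollary}

\begin{proof}
By continuity we may assume that $\lambda>0$. The function $q:=S'/\rho$ has bounded variation on $[x_-,x_+]$. By \eqref{eq:main2} and the sign of the singular part, $dq\leq(\lambda^2-q^2)\rho\,dx$ as measures. Therefore
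$$
W:=e^S\big(q\sinh(\lambda n_-)-\lambda\cosh(\lambda n_-)\big)
$$
satisfies
$$
dW=e^S\sinh(\lambda n_-)\,\big(dq+(q^2-\lambda^2)\rho\,dx\big)\leq0\,.
$$
Since $W<0$ near $x_-$, it follows that $q\leq\lambda\coth(\lambda n_-)\leq\lambda+1/n_-$ almost everywhere. Multiplying by $\rho$ and integrating gives the upper bound. The lower bound follows by reflection.
\end{proof}

Second, the mere positivity of $S$ yields eigenvalue bounds with the semiclassical constant. For general potentials on the line, such bounds require an extra factor $2/\sqrt3$; see \cite{ReSc}.

\begin{corollary}
Let $I\subset\R$ be an open interval. Let $a>0$ and $V\geq0$ be locally integrable on $I$, and assume that $\sqrt{aV}$ is convex. Then every orthonormal system $u_1,\ldots,u_N\in C_c^\infty(I)$ satisfies
$$
\sum_{i=1}^N\int_I\big(a|u_i'|^2-V|u_i|^2\big)\,dx\ \geq\ -\frac2{3\pi}\int_I\frac{V^{3/2}}{a^{1/2}}\,dx=-\iint_{I\times\R}(ap^2-V)_-\,\frac{dx\,dp}{2\pi}\,.
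$$
\end{corollary}

\begin{proof}
We apply \eqref{eq:allk} to the Slater determinant of the $u_i$, with $k=\pi^{-1}\sqrt{V(x)/a(x)}$. After multiplication by $a(x)$ it becomes
$$
a\tau-V\rho+\frac2{3\pi}\,\frac{V^{3/2}}{a^{1/2}}\geq\frac1\pi\sqrt{aV}\,S''\,.
$$
The entropy $S$ is nonnegative and compactly supported in $I$, and the measure $dS'$ has nonpositive singular part. Hence
$$
\int_I\sqrt{aV}\,S''\,dx\geq\int_I\sqrt{aV}\,dS'=\int_IS\,d\big(\sqrt{aV}\big)'\geq0\,.\qedhere
$$
\end{proof}

\end{document}
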